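\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sine}{\mathbb{S}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

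\begin{document}
\title[Christoffel transforms of growing order]{Local limits under Christoffel transforms\\ of fixed and growing order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the effect of the Christoffel transformation $w\mapsto x^{2d}w$ on local limits of discrete orthogonal polynomial ensembles. For rational modifications of bounded degree we give a condition on the limiting kernel alone which implies that the limit is preserved. For non-diagonal lattice limits it is also necessary. For growing $d$ we prove that, if the original kernel is locally close to a discrete sine kernel throughout $[-R,R]$, then for every $d=o(R)$ the transformed kernel is uniformly close to a Bessel kernel sampled at the integers. No regularity of the weight is assumed. The case of fixed $d$ confirms a prediction of Nazarov, Nikitin and Selemenchuk.

For the Krawtchouk weight of symplectic skew Howe duality, the sine, Airy and discrete Hermite limits persist for $d=o(N)$, $d=o(N^{1/3})$ and $d=o(N^{1/2})$, respectively. All three ranges are sharp, and we identify the edge limits at and beyond their thresholds.
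\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An even weight $w$ on $\{-N,\dots,N\}$ and an integer $d\ge0$ define an orthogonal polynomial ensemble on a quadratic lattice, in which a configuration of positive sites has probability proportional to
\begin{equation}\label{eq:ensemble}
\prod_{k<l}(a_k^2-a_l^2)^2\prod_{k=1}^n a_k^{2d}w(a_k).
\end{equation}
For the binomial weight and $d=1$, this is the law of the random Young diagram attached to skew $(\mathrm{Sp}_{2n},\mathrm{Sp}_{2(N-n)})$ Howe duality.

Nazarov, Nikitin and Selemenchuk proved a transfer principle for these ensembles \cite[Proposition~3.5]{NNS}. If the Christoffel--Darboux kernel of $w$ has a local limit at distance of order $N$ from the origin, and the limit is unchanged by all bounded shifts of the rank, then \eqref{eq:ensemble} has the same limit for each fixed $d$. At the origin they found the limit for $d=0,1$ \cite[Proposition~3.4]{NNS}, and for $d\ge2$ they predicted a finite-rank modification of a reflected sine kernel \cite[\S4.1]{NNS}.

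Here we allow $d$ to grow and the observation point to approach the origin. Our central result, Theorem~\ref{thm:band}, says informally that \emph{if a single Christoffel--Darboux kernel looks like a discrete sine kernel throughout $[-R,R]$, then all its Christoffel transforms of order $d=o(R)$ are described inside this window by one explicit Bessel kernel}. The same formula covers the hard wall, the gap of width proportional to $d$ that opens around it, and the bulk. Three further theorems concern general limiting kernels.
\begin{itemize}
\item Theorem~\ref{thm:fixed} replaces the rank-shift hypothesis by a property of the limit, which holds for the sine, Airy, discrete Hermite and discrete Laguerre kernels. It applies to rational factors, nonsymmetric weights and mesoscopic distances. For non-diagonal lattice limits the property is necessary and sufficient.
\item Theorem~\ref{thm:origin} gives the limit at the origin for every fixed $d$. The predicted modification has rank $\lfloor d/2\rfloor$.
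\item Theorem~\ref{thm:far} compares the $d$-th transform with a shift of the rank by $d$. It contains \cite[Proposition~3.5]{NNS} and extends it to growing $d$.
\end{itemize}
\emph{For the binomial weight, the sine, Airy and discrete Hermite limits of \cite{NNS} remain valid for $d=o(N)$, $o(N^{1/3})$ and $o(N^{1/2})$, respectively, and in none of these can $o$ be replaced by $O$.} After an explicit recentering, the last two hold for $d=o(N^{2/3})$ and $d=o(N^{3/4})$.

Apart from \cite{NNS}, the closest works are the following. For continuous weights $|x|^{2d}e^{-NV}$ with fixed $d$, the Bessel kernel at the origin was obtained by Akemann, Damgaard, Magnea and Nishigaki \cite{ADMN}, and for analytic $V$ by Kuijlaars and Vanlessen \cite{KV}. Bufetov \cite{Buf} passed Palm measures through scaling limits of continuous ensembles, using holomorphic convergence and the division property of integrable kernels. Lazag \cite{Laz} computed Christoffel deformations of fixed order of the Plancherel and $z$-measures, and Claeys and Silva \cite{CS} transferred universality to multiplicative deformations of biorthogonal ensembles. Selemenchuk \cite{Sel} studied exact gap probability recurrences for $d=1$. The relation between the stability of Christoffel functions and the smallness of individual orthogonal polynomials belongs to the theory of the Nevai condition \cite{Nev,BLS,BD}. Other borrowed ideas are credited where they are used.

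Section~\ref{sec:kernels} introduces the kernels. Section~\ref{sec:main} proves the general theorems, and Section~\ref{sec:appl} applies them to the Krawtchouk and Hahn weights. Two appendices contain an interpolation estimate and the form of the Krawtchouk edge asymptotics that we need.

\section{Christoffel-transformed ensembles and their kernels}\label{sec:kernels}

A \emph{weight} is a nonnegative, finitely supported function $w$ on $\ZZ$. Let $\cP_m$ be the space of polynomials of degree less than $m$. We write $\KK_m=\KK_m[w]$ for the orthogonal projection in $\ell^2(\ZZ)$ onto $\sqrt w\,\cP_m$, and identify operators with their kernels. Let $p_k$ be $\sqrt w$ times the $k$-th orthonormal polynomial, and let $X$ be multiplication by $x$. For $1\le m<|\supp w|$, the Christoffel--Darboux formula reads
\begin{equation}\label{eq:CD}
M(x,y):=(x-y)\KK_m(x,y)=\langle Xp_{m-1},p_m\rangle\bigl(p_m(x)p_{m-1}(y)-p_{m-1}(x)p_m(y)\bigr).
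\end{equation}
Hence every $v$ in the plane $V=\Span_\CC(p_{m-1},p_m)$ satisfies
\begin{equation}\label{eq:three}
M(y,z)\,v(x)=M(x,z)\,v(y)-M(x,y)\,v(z).
\end{equation}

Let $\KK^{[d]}_m$ be the projection onto $\sqrt w\,x^d\cP_{m-d}$. Thus $\KK^{[d]}_m\le\KK_m$, and $\KK^{[d]}_m$ is conjugate to $\KK_{m-d}[x^{2d}w]$ by the sign of $x^d$. For even $w$ and $x,y\ge1$, the correlation kernel of \eqref{eq:ensemble}, in the notation of \cite{NNS}, is
\begin{equation}\label{eq:sym}
\begin{aligned}
\fK^{(d)}_n(x,y)&=\KK_{2n}[x^{2d}w](x,y)+\KK_{2n}[x^{2d}w](-x,y)\\
&=\KK^{[d]}_{2n+d}(x,y)+(-1)^d\,\KK^{[d]}_{2n+d}(-x,y).
\end{aligned}
\end{equation}

We use particle--hole duality in the following form \cite[Propositions~7.2 and~7.3]{BKMM}. There is a weight $w^\vee$ with the same support as $w$ such that, on this support,
\begin{equation}\label{eq:dual}
\varepsilon_x\varepsilon_y\bigl(\delta_{xy}-\KK_m[w](x,y)\bigr)=\KK_{|\supp w|-m}[w^\vee](x,y)
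\end{equation}
for all $m\le|\supp w|$, where the signs $\varepsilon_x$ alternate along the support.

For $0\le\phi\le\pi$, let $\Sine_\phi(x,y)=\sin(\phi(x-y))/(\pi(x-y))$ be the discrete sine kernel. It satisfies $(-1)^{x-y}(\delta_{xy}-\Sine_\phi(x,y))=\Sine_{\pi-\phi}(x,y)$. Restriction to $\ZZ$ identifies the Paley--Wiener space $PW_\phi$ isometrically with $\Ran\Sine_\phi$. Let $\BB^{(d)}_\phi$ be the projection in $\ell^2(\ZZ)$ onto the functions of $PW_\phi$ that vanish to order at least $d$ at $0$. Their orthogonal complement in $PW_\phi$ is spanned by the Fourier transforms of the first $d$ Legendre polynomials on $[-\phi,\phi]$. In terms of the spherical Bessel functions $j_l$, this gives
\[
\BB^{(d)}_\phi(x,y)=\Sine_\phi(x,y)-\frac\phi\pi\sum_{l=0}^{d-1}(2l+1)j_l(\phi x)j_l(\phi y).
\]
The corresponding kernel on $x,y\ge1$ is
\begin{equation}\label{eq:Bessel}
\begin{aligned}
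\fB^{(d)}_\phi(x,y)&:=\BB^{(d)}_\phi(x,y)+(-1)^d\,\BB^{(d)}_\phi(-x,y)\\
&=\Sine_\phi(x,y)+(-1)^d\,\Sine_\phi(-x,y)-\frac{2\phi}\pi\sum_{\substack{0\le l<d\\ l\equiv d\ (2)}}(2l+1)j_l(\phi x)j_l(\phi y)\\
&=\sqrt{xy}\int_0^\phi J_{d-1/2}(tx)J_{d-1/2}(ty)\,t\,dt .
\end{aligned}
\end{equation}
The last equality is elementary for $d=0,1$, and the Bessel recurrences take it from $d$ to $d+2$.

Finally, recall that if orthogonal projections converge entrywise to an orthogonal projection, then they converge strongly.

\section{Main results}\label{sec:main}

From now on $w=w_N$, $m=m_N$ and the other data depend on a parameter $N\to\infty$. We often suppress it. The letter $C$ in estimates denotes constants independent of $N$.

\subsection{Transformations of bounded degree}

Let either $\mathbb X=\ZZ$, $D_N=1$ and $\xi_N\in\ZZ$, or $\mathbb X=\RR$, $D_N\to\infty$ and $\xi_N\in\RR$. Put $x_N(A)=\lfloor\xi_N+D_NA\rfloor$. Kernels $K_N$ have the \emph{local limit} $\KK_{\lim}$ at $\xi_N$ if
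\[
D_NK_N(x_N(A),x_N(B))\longrightarrow\KK_{\lim}(A,B)\qquad(A,B\in\mathbb X).
\]
At an endpoint of the support, a limit on a half-lattice is extended by zero. A sequence $a=a_N\in\CC\cup\{\infty\}$ \emph{escapes} if $|a_N-\xi_N|/D_N\to\infty$. We put $G_a(x)=(\xi_N-a)/(x-a)$ and $G_\infty=1$, so that $G_a(x_N(A))\to1$ when $a$ escapes.

\begin{dfn}
Let $V_{\lim}$ be the span of the functions $A\mapsto(A-B)\KK_{\lim}(A,B)$, $B\in\mathbb X$. The kernel $\KK_{\lim}$ is \emph{non-diagonal} if $V_{\lim}\ne0$. It is \emph{delocalized} if, in addition, no nonzero element of $V_{\lim}$ is square-integrable on $\mathbb X$.
\end{dfn}

For $\Sine_\phi$ with $0<\phi<\pi$, the space $V_{\lim}$ is spanned by $e^{\pm\ii\phi A}$. For the Airy kernel it is spanned by $\Ai$ and $\Ai'$. For the discrete Hermite and Laguerre kernels it is spanned by the values and the derivatives, at the cutoff point, of the Hermite or Laguerre functions of index $|A|$. In the last three cases the two functions oscillate with amplitudes of order $|A|^{-1/4}$ and $|A|^{1/4}$. So all four kernels are delocalized.

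\begin{lemma}\label{lem:small}
Suppose that $\KK_m$ has a delocalized local limit and that $a$ escapes. Let $\psi_N$ be a unit vector which agrees off the point $a$ with $G_av_N$, where $v_N\in V$. Then $\sqrt{D_N}\,\psi_N(x_N(A))\to0$ for every $A$.
\end{lemma}

\begin{proof}
Choose $B\ne B'$ with $\KK_{\lim}(B,B')\ne0$. Put $\tilde v_N(A)=\sqrt{D_N}\,v_N(x_N(A))$ and $c_N=|\tilde v_N(B)|+|\tilde v_N(B')|$. We have $M(x_N(A),x_N(B))\to(A-B)\KK_{\lim}(A,B)$, so by \eqref{eq:three} it suffices to prove $c_N\to0$.

Otherwise $c_N\ge c>0$ along a subsequence. By \eqref{eq:three}, a further subsequence of $\tilde v_N/c_N$ converges pointwise to some $v\in V_{\lim}$ with $|v(B)|+|v(B')|=1$. The functions $\sqrt{D_N}\,\psi_N(x_N(\cdot))/c_N$ have the same limit and have norm at most $1/c$ in $L^2(\mathbb X)$. By Fatou's lemma $v$ is square-integrable, a contradiction.
\end{proof}

\begin{thm}\label{thm:fixed}
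Suppose that $\KK_m[w]$ has a non-diagonal local limit $\KK_{\lim}$. Consider the following statements.
\begin{enumerate}
\item[(i)] $\KK_{\lim}$ is delocalized.
\item[(ii)] $\KK_{m+j}[\,|q_N|^2w]$ has the local limit $\KK_{\lim}$ for every fixed $j\in\ZZ$ and all rational $q_N\not\equiv0$ of bounded degree whose zeros and poles escape and whose poles avoid $\supp w$.
\end{enumerate}
Then {\rm(i)} implies {\rm(ii)}. If $\mathbb X=\ZZ$, the two statements are equivalent, and they imply that the translates of $\KK_m$ converge strongly.

If {\rm(i)} holds, $w$ is even, $m=2n$ and $\xi_N/D_N\to+\infty$, then $\fK^{(d)}_n$ has the local limit $\KK_{\lim}$ for every fixed $d$.
\end{thm}

\begin{proof}
Write $P=\KK_m$. As the limit is non-diagonal, $1\le m<|\supp w|$ for large $N$. For finite $a\notin\supp w$ we have on $\ell^2(\supp w)$
\begin{equation}\label{eq:comm}
[G_a,P]=-(\xi_N-a)^{-1}G_a[X,P]G_a ,
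\end{equation}
and the range of this operator lies in $G_aV$. Consider three elementary steps.
\begin{itemize}
\item Changing $m$ to $m\pm1$ adds $p_m$ to $\Ran P$ or removes $p_{m-1}$ from it.
\item Passing to $\sqrt w\,(x-a)\cP_{m-1}$ removes the normalized reproducing vector $\psi_a^-$ of the point $a$. By the Christoffel--Darboux formula, it agrees off $\bar a$ with an element of $G_{\bar a}V$.
\item Passing to $\sqrt w\,(x-a)^{-1}\cP_{m+1}$ adds a unit vector $\psi_a^+$ proportional to $(I-P)G_ap_0=[G_a,P]p_0\in G_aV$.
\end{itemize}
The last two projections are conjugate to $\KK_{m\mp1}[\,|x-a|^{\pm2}w]$ by the phase of $G_a$, which tends to $1$ at each $x_N(A)$. Under (i), Lemma~\ref{lem:small} shows that each step preserves the local limit. The steps can therefore be iterated, and (ii) follows.

Now let $\mathbb X=\ZZ$, translate so that $\xi_N=0$, and assume (ii). For nonreal $a$, let $\Pi_a$ be the projection onto $G_aV$. The vectors $\psi^-_{\bar a}$ and $\psi_a^+$ form an orthonormal basis of this plane. Take $a=\ii Y_N$ with any $Y_N\to\infty$. By (ii), $\Pi_a\delta_B\to0$ for each $B$. Since $|G_a|\le1$, \eqref{eq:comm} gives
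\[
\bigl\|(\overline{G_a(B)}-\overline{G_a})P\delta_B\bigr\|=\|[G_a,P]^*\delta_B\|\le2\|\Pi_a\delta_B\|\longrightarrow0.
\]
As $|1-G_a(x)|\ge\frac12$ for $|x|\ge Y_N$, the norm of $P\delta_B$ on $|x|\ge Y_N$ tends to zero. This holds for every $Y_N\to\infty$, so $P\delta_B$ converges in $\ell^2$.

Let $v=\sum_Bc_B(X-B)\KK_{\lim}\delta_B$ be a square-summable element of $V_{\lim}$, and put $v_N=\sum_Bc_B(X-B)P\delta_B\in V$. For fixed $Y$, the function $G_{\ii Y}(x)(x-B)$ is bounded, so $G_{\ii Y}v_N\to G_{\ii Y}v$ in norm. If $Y_N\to\infty$ slowly enough, then $\|G_av_N\|\le\|v\|+1$. Thus $v(B)=\lim\langle G_av_N,\Pi_a\delta_B\rangle=0$ for all $B$, which proves (i).

For the last assertion take $P=\KK_{2n}[x^{2d}w]$, which has the local limit $\KK_{\lim}$ by (ii), and let $V$ and $\Pi_a$ refer to this kernel. Put $a=\ii\xi_N$, $x=x_N(A)$ and $y=x_N(B)$. Then $|G_a|\le\sqrt2$ and $[G_a,P]=\Pi_a[G_a,P]\Pi_{\bar a}$. The reflection of $\ZZ$ maps $G_{\bar a}V$ onto $G_aV$. Hence, by Lemma~\ref{lem:small},
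\[
|G_a(y)-G_a(-x)|\,|P(y,-x)|\le2\sqrt2\,\|\Pi_a\delta_y\|\,\|\Pi_a\delta_x\|=o(D_N^{-1}).
\]
Since $G_a(y)-G_a(-x)\to1-\ii$, the reflected term in \eqref{eq:sym} is negligible.
\end{proof}

\begin{remark}
Some condition is needed even for $q_N(x)=x$. Let $w$ be the indicator of $\{0,N-1,N\}$ and $m=2$. The site $N$ is occupied with probability tending to $\frac12$, and with probability $1$ after the transformation. We also note that the proof of (i)$\Rightarrow$(ii) applies unchanged to absolutely continuous weights on $\RR$ with finite moments, with $x_N(A)=\xi_N+D_NA$ and any $D_N>0$.
\end{remark}

We turn to the limit at the zero itself. A multiple zero cannot be read off from the value at one lattice site, and we detect it by division, as in \cite{Buf}. Let $Z$ be multiplication by $1/x$ on $\ell^2(\ZZ)$, with $Z\delta_0=0$.

\begin{thm}\label{thm:origin}
Suppose that $\KK_m$ converges entrywise to a delocalized kernel $\KK_{\lim}$ on $\ZZ$ with $\KK_{\lim}(0,0)>0$. Put
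\[
\cH_0=\Ran\KK_{\lim},\qquad\cH_1=\{f\in\cH_0:f(0)=0\},\qquad\cH_{d+1}=\{f\in\cH_d:Zf\in\cH_d\}\quad(d\ge1).
\]
Then $\cH_d$ has codimension $d$ in $\cH_0$, and for all fixed $d\ge0$ and $j\in\ZZ$ the operators $\KK^{[d]}_{m+j}$ converge strongly to the projection onto $\cH_d$.

If $\KK_{\lim}=\Sine_\phi$ with $0<\phi<\pi$, this projection is $\BB^{(d)}_\phi$. If moreover $w$ is even and $m=2n$, then $\fK^{(d)}_n(x,y)\to\fB^{(d)}_\phi(x,y)$ for all $x,y\ge1$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:fixed} we may take $j=0$, and $\KK_m\to\KK_{\lim}$ strongly. In particular $\KK_{\lim}$ is a projection. The case $d=1$ follows, because $\KK_m-\KK_m^{[1]}$ projects onto $\KK_m\delta_0$.

Suppose that the assertion holds for some $d\ge1$, with limit $P_d$. Since $Z$ is compact,
\[
T_N:=(I-\KK^{[d]}_m)Z\KK^{[d]}_m\longrightarrow T:=(I-P_d)ZP_d
\]
in norm. The operator $T_N$ annihilates $\Ran\KK_m^{[d+1]}$, which has codimension at most one in $\Ran\KK^{[d]}_m$. If $T\ne0$, it follows that
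\[
\KK^{[d]}_m-\KK^{[d+1]}_m=\frac{T_N^*T_N}{\|T_N\|^2}\longrightarrow\frac{T^*T}{\|T\|^2}.
\]
As $\cH_{d+1}=\cH_d\cap\ker T$, this is the assertion for $d+1$.

It remains to exclude $T=0$. In that case $P_d$ commutes with the self-adjoint operator $Z$, whose eigenvalues are simple, so $P_d$ is diagonal. Let $\psi_1,\dots,\psi_d$ be a real orthonormal basis of $\cH_0\ominus\cH_d$. As an element of $\bigwedge^2\CC^\ZZ$, the kernel $(x-y)\KK_{\lim}(x,y)$ equals $\sum_l(X\psi_l)\wedge\psi_l$, so its image in $\bigwedge^2(\CC^\ZZ/\ell^2)$ is zero. By the limit of \eqref{eq:three}, it also equals $v_1\wedge v_2$ for a basis $v_1,v_2$ of $V_{\lim}$. Thus $v_1$ and $v_2$ are linearly dependent modulo $\ell^2$, contrary to delocalization.

For the sine kernel, induction gives $\Ran\BB^{(d)}_\phi\subset\cH_d$, and both spaces have codimension $d$. The last assertion follows from \eqref{eq:sym}.
\end{proof}

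\subsection{Transformations of growing degree in a band}

Let $R=R_N\to\infty$, and let $\phi:[-1,1]\to(0,\pi)$ be continuous. Our only hypothesis is
\begin{equation}\tag{S}\label{eq:S}
\max_{|x|\le R}\bigl|\KK_m(x,x+A)-\Sine_{\phi(x/R)}(0,A)\bigr|\longrightarrow0\qquad\text{for each fixed }A\in\ZZ.
\end{equation}
It involves one rank $m$ and no rate of convergence. In this subsection local limits are taken with $D_N=1$.

\begin{thm}\label{thm:band}
Assume \eqref{eq:S}. Fix $\theta\in(0,1)$, and let $d=d_N\ge0$ and $j=j_N$ be integers of size $o(R)$. Then
\begin{equation}\label{eq:band}
\max_{|x|\le\theta R}\ \sum_{y\in\ZZ}\Bigl|\KK^{[d]}_{m+j}(x,y)-\BB^{(d)}_{\phi(x/R)}(x,y)\Bigr|^2\longrightarrow0.
\end{equation}
If $d\to\infty$ and $\xi_N/d\to s\in\RR$, the local limit of $\KK^{[d]}_{m+j}$ at $\xi_N$ is zero for $|s|\le1/\phi(0)$, and is the sine kernel with parameter $\sqrt{\phi(0)^2-s^{-2}}$ otherwise.

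In particular, if $w$ is even and $m=2n$, then uniformly in $1\le x\le\theta R$ and $y\ge1$,
\[
\fK^{(d)}_n(x,y)=\fB^{(d)}_{\phi(x/R)}(x,y)+o(1).
\]
\end{thm}

The idea is that $\KK_m-\KK^{[d]}_m$ is itself the kernel of an orthogonal polynomial ensemble, with $d$ particles placed on the reciprocals of the Gauss quadrature nodes. We first set up this description and prove four lemmas, all under \eqref{eq:S}.

Choose $b\in\RR$ so that the polynomial part of $u=p_m-bp_{m-1}$ does not vanish at $0$. Its zeros $t_1<\dots<t_m$ are real and simple \cite[\S3.3]{Sze}. Since $u\perp\sqrt w\,\cP_{m-1}$, the functions
\[
e_k(x)=\sqrt{\sigma_k}\,\frac{u(x)}{x-t_k},\qquad1\le k\le m,
\]
form an orthonormal basis of $\Ran\KK_m$ for suitable $\sigma_k>0$. Multiplying $u$ by a positive constant rescales all the $\sigma_k$ and preserves the $e_k$. We have
\begin{equation}\label{eq:r}
\sum_kc_ke_k=u\,r_c,\qquad r_c(z)=\sum_k\frac{c_k\sqrt{\sigma_k}}{z-t_k}.
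\end{equation}
This vector lies in $\Ran\KK_m^{[d]}$ exactly when $r_c(z)=O(z^d)$ at $0$. For $j\ge0$, it lies in $\Ran\KK_{m-j}$ exactly when $r_c(z)=O(z^{-j-1})$ at infinity. So in the basis $(e_k)$ each of these two projections has the form $I-H$, where $H$ projects onto the vectors $(\sqrt{\sigma_k}f(t_k))_k$ with
\begin{equation}\label{eq:H}
f\in\Span(t^{-1},\dots,t^{-d})\ \text{ for }\KK^{[d]}_m,\qquad f\in\cP_j\ \text{ for }\KK_{m-j}.
\end{equation}

The next lemma is a lattice version of the principle that a sine limit forces equally spaced zeros; compare \cite{LL}.

\begin{lemma}\label{lem:nodes}
Let $\xi_N\in\ZZ$, $\xi_N/R\to v\in(-1,1)$ and $\phi_0=\phi(v)$. Along a subsequence there are $\vartheta\in\RR$ and indices $k_N$ with the following properties. Normalize $\sigma_{k_N}=1$, and put
\[
\lambda_l=\vartheta+\frac{\pi l}{\phi_0},\qquad s_l(x)=\frac{\sin(\phi_0(x-\lambda_l))}{\sqrt{\pi\phi_0}\,(x-\lambda_l)}.
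\]
Then $t_{k_N+l}-\xi_N\to\lambda_l$ and $\sigma_{k_N+l}\to1$ for each $l\in\ZZ$. Moreover, for $A\in\ZZ$ and $z\notin\RR$,
\begin{equation}\label{eq:l2}
\bigl(e_{k_N+l}(\xi_N+A)\bigr)_l\to\bigl((-1)^ls_l(A)\bigr)_l,\qquad
\Bigl(\frac{\sqrt{\sigma_{k_N+l}}}{\xi_N+z-t_{k_N+l}}\Bigr)_l\to\Bigl(\frac1{z-\lambda_l}\Bigr)_l
\end{equation}
in $\ell^2(\ZZ)$, where missing entries are set to zero.
\end{lemma}

\begin{proof}
Translate so that $\xi_N=0$. Then $\KK_m\to\Sine_{\phi_0}$ strongly. Apply \eqref{eq:three} to $u$ with $y=0$, $z=1$. Along a subsequence we obtain $c_N>0$ and $\vartheta$ such that $u(x)/c_N\to\sin(\phi_0(x-\vartheta))$, and the convergence holds in $\ell^2$ after division by $1+|x|$.

Suppose that nodes $t_k$, $k=k(N)$, converge to a finite $t$. As $|e_k|\le1$, the numbers $c_N\sqrt{\sigma_k}$ are bounded, so the $e_k$ have uniformly small tails. Any limit point $e$ of the $e_k$ is thus a unit vector of $PW_{\phi_0}$, and $(x-t)e(x)=\beta\sin(\phi_0(x-\vartheta))$ on $\ZZ$, where $\beta$ is the corresponding limit of $c_N\sqrt{\sigma_k}$. Since $\phi_0<\pi$, Carlson's theorem extends this identity to $\CC$. Hence $t=\lambda_l$ for some $l$, $\beta=(\pi\phi_0)^{-1/2}$ and $e=(-1)^ls_l$.

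By orthogonality, two distinct nodes cannot have the same limit. Each interval $(\lambda_l,\lambda_{l+1})$ contains an integer, so the sign changes of $u$ show that every $\lambda_l$ is a limit of nodes. This proves all the entrywise statements.

Finally, $\sum_ke_k(A)^2=\KK_m(A,A)\to\phi_0/\pi=\sum_ls_l(A)^2$, which gives the first convergence in \eqref{eq:l2}. Taking $A$ with $\sin(\phi_0(A-\vartheta))\ne0$, we see that the sums $\sum\sigma_k/(A-t_k)^2$ have uniformly small tails. This gives the second.
\end{proof}

The lemma applies to every sequence of centers, so its conclusions are uniform. In $[-\theta R,\theta R]$ every point is within $O(1)$ of a node, and
\begin{equation}\label{eq:temper}
t_{k+1}-t_k=\frac\pi{\phi(t_k/R)}+o(1),\qquad\sum_{k'}\frac{\sigma_{k'}}{1+(t_{k'}-t_k)^2}\le C\sigma_k\qquad(|t_k|\le\theta R).
\end{equation}
In the normalization $\sigma_{k_N}=1$, and for $\|c\|\le1$, it follows that
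\begin{equation}\label{eq:bounds}
\sigma_k^{-1/2}\le C(1+|t_k-\xi_N|)\quad(|t_k|\le\theta R),\qquad|r_c(z)|\le C+\frac{C(1+|z-\xi_N|)}{\min_k|z-t_k|}.
\end{equation}
The map $c\mapsto\sum c_ls_l$ is unitary from $\ell^2(\ZZ)$ onto $PW_{\phi_0}$ and multiplies frequencies by $\phi_0/\pi$. Therefore \eqref{eq:l2} yields, for $0\le h\le1$, the implication
\begin{equation}\label{eq:convert}
H(k_N+l,k_N+l')\to\Sine_{\pi h}(l,l')\ \text{ for all }l,l'\quad\Longrightarrow\quad
\begin{gathered}\text{the projection with matrix }I-H\\ \text{has the local limit }\Sine_{(1-h)\phi_0}.\end{gathered}
\end{equation}

\begin{lemma}\label{lem:two}
Let $\rho=\rho_N\to\infty$ and $\tau\in\RR$. Let $F_N$ be holomorphic on the half-disc $\{|z|\le\rho,\ \Im z\ge0\}$. Suppose that $|F_N(t)|\le C(1+|t|)$ on the diameter and that $\log|F_N(z)|\le\tau\Im z+o(\rho)$ uniformly. Then $|F_N(z)|\le(2C+o(1))(1+|z|)e^{\tau\Im z}$ uniformly on bounded sets.
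\end{lemma}

\begin{proof}
Apply the two-constants theorem to $F_N(z)e^{\ii\tau z}/(z+\ii)$. The harmonic measure of the arc, seen from $z$, is $O(|z|/\rho)$.
\end{proof}

The following lemma uses Beurling's method of weak limits from sampling theory \cite{Beu}.

\begin{lemma}\label{lem:sampling}
In the setting of Lemma~\ref{lem:nodes}, let $\rho\to\infty$ with $|\xi_N|+\rho\le\theta R$ for some $\theta<1$. Assume either that $\tau=0$, or that $0<\tau<\phi_0$ and $\rho=o(R)$. Let $f_N$ be holomorphic on the disc $|z-\xi_N|\le\rho$, with $\sum\sigma_k|f_N(t_k)|^2\le1$, the sum being over the nodes in the disc. Suppose that, uniformly on the disc,
\[
\log|f_N(z)|\le\mu_N+\tau|\Im z|+o(\rho),\qquad\mu_N=\max_{t\in\RR,\ |t-\xi_N|\le\rho/4}\log|f_N(t)|.
\]
Then every entrywise limit of $\bigl(\sqrt{\sigma_{k_N+l}}f_N(t_{k_N+l})\bigr)_l$ lies in $\Ran\Sine_{\pi\tau/\phi_0}$.
\end{lemma}

\begin{proof}
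We may assume that $\xi_N=0$ and $f_N\not\equiv0$. Choose $\epsilon=\epsilon_N\to0$ so that $\epsilon^2\rho$ exceeds both the error term and $\log(1+\rho)$. Put $F_N(z)=f_N(z)e^{-\epsilon z^2/\rho}$. Let $M_N$ be the maximum of $|F_N(t)|/(1+|t|)$ on $[-\rho,\rho]$, attained at $z_N$. Then
\begin{equation}\label{eq:MN}
\log M_N\ge\mu_N-\epsilon\rho/16-\epsilon^2\rho,
\end{equation}
whereas $\log|F_N(t)|\le\mu_N-\epsilon\rho/4+\epsilon^2\rho$ for $\rho/2\le|t|\le\rho$. So $|z_N|<\rho/2$ for large $N$.

The function $\Phi_N(z)=F_N(z_N+z)/(M_N(1+|z_N|))$ has $|\Phi_N(0)|=1$ and satisfies the hypotheses of Lemma~\ref{lem:two} in both halves of the disc $|z|\le\rho/2$. A subsequence therefore converges to an entire function $\Phi\not\equiv0$ of exponential type at most $\tau$. By \eqref{eq:bounds},
\[
|\Phi_N(t_k-z_N)|\le C(1+|t_k-z_N|)/M_N.
\]
If $M_N\to\infty$ along a subsequence, then by \eqref{eq:temper} such a $\Phi$ vanishes on an arithmetic progression of step $\pi/\phi'$ with $\phi'>\tau$. This contradicts Carlson's theorem.

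Thus $M_N$ is bounded, and $\mu_N\le o(\rho)$ by \eqref{eq:MN}. Lemma~\ref{lem:two} now applies to $F_N$ itself. The limit in the statement is then a square-summable sequence $(F(\lambda_l))_l$, where $F$ is entire and $|F(z)|\le C(1+|z|)e^{\tau|\Im z|}$. By the Paley--Wiener--Schwartz theorem and Poisson summation, its Fourier series is supported in $[-\pi\tau/\phi_0,\pi\tau/\phi_0]$.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $\xi_N/R\to v\in(-1,1)$. If $j=o(R)$, then $\KK_{m+j}$ has the local limit $\Sine_{\phi(v)}$ at $\xi_N$. So does $\KK_m^{[d]}$ if $|\xi_N|\to\infty$ and $d=o(|\xi_N|)$.
\end{lemma}

\begin{proof}
Consider first $\KK_{m-j}$ with $j\ge0$, and put $\rho=(1-|v|)R/2$. Each column of $H$ has norm at most one and is given by some $f\in\cP_j$. By Chebyshev's growth estimate, $|f|$ is bounded on the disc $|z-\xi_N|\le\rho$ by $C^j$ times its maximum on $[\xi_N-\rho/4,\xi_N+\rho/4]$. Lemma~\ref{lem:sampling} with $\tau=0$, followed by \eqref{eq:convert} with $h=0$, gives the assertion.

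The same proof applies to $\KK^{[d]}_m$ with $\rho=\min(|\xi_N|,(1-|v|)R)/2$. Indeed, $t^df(t)\in\cP_d$, and $|z|^{d}$ varies on the disc by a factor at most $3^d$.

Finally, \eqref{eq:S} implies that $w>0$ on $[-R,R]\cap\ZZ$ for large $N$. By \eqref{eq:dual}, the dual kernel satisfies \eqref{eq:S} with $\pi-\phi$ on any proportionally smaller window. Raising the rank of $\KK_m$ amounts to lowering that of the dual kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
By Lemma~\ref{lem:shift}, $\KK_{m+j}$ satisfies \eqref{eq:S} on any proportionally smaller window. So we may take $j=0$. In Steps 1--4 we suppose that $d\to\infty$ and $\xi_N/d\to s$. Put $\phi_0=\phi(0)$ and use the variable $y=\phi_0z/d$. The nodes become points $y_k$, whose spacing on bounded sets is $(\pi+o(1))/d$, and the center tends to $y_0=\phi_0s$. Let
\[
h(y)=1\quad(|y|\le1),\qquad h(y)=1-\sqrt{1-y^{-2}}\quad(|y|\ge1).
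\]
Let $H_\infty$ be any entrywise limit point of $H(k_N+\cdot\,,k_N+\cdot\,)$, and put $\Pi=\Sine_{\pi h(y_0)}$. By \eqref{eq:convert}, the asserted local limit will follow from $H_\infty=\Pi$.

\medskip\noindent\emph{Step 1: The potential.}
Let $\Omega=\CC\setminus\{y\in\RR:|y|\ge1\}$, and let $\chi(y)=\sqrt{1-y^2}$ on $\Omega$ with $\chi(0)=1$. Define
\[
g(y)=\log\Bigl|\frac{1+\chi(y)}y\Bigr|-\Re\chi(y)+|\Im y|,\qquad\Psi(y)=\frac1\pi\int_{-1}^1\log|y-t|\,dt-\log|y|.
\]
The function $g$ comes from a constrained equilibrium problem in the sense of Rakhmanov \cite{Rak}, but we need only the following direct consequences of the formula. It is continuous on $\CC\setminus\{0\}$, nonnegative on $\RR$, zero on $\partial\Omega$ and at infinity, and it tends to $+\infty$ at $0$. The difference $\Psi-g$ is harmonic in $\Omega$. For $\Im y>0$,
\begin{equation}\label{eq:gprime}
2\,\partial_yg=-\frac{\chi(y)}y-\ii=\frac1\pi\int_\RR\frac{h(t)\,dt}{y-t}-\frac1y .
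\end{equation}
To see the second equality, note that $(1-\chi)/y-\ii$ is bounded in the upper half-plane, has imaginary part $-h$ on $\RR$, and is asymptotic to $1/y$. This also shows that $h(t)\,dt/\pi$ is a probability measure.

By \eqref{eq:gprime}, the vertical derivative of $g$ extends continuously from above to $\RR\setminus\{0\}$, with value $h$. So for any $h'<h(y_0)<h''$ we have, near $y_0$,
\begin{equation}\label{eq:gnear}
g(y)\ge h'|\Im y|,\qquad\text{and}\qquad g(y)\le h''|\Im y|\ \text{ if }|y_0|>1.
\end{equation}

\medskip\noindent\emph{Step 2: Decay of $r_c$.}
Let $c\in\Ran(I-H)$ with $\|c\|\le1$, and put $U_N(y)=d^{-1}\log|r_c(dy/\phi_0)|$. We claim that
\begin{equation}\label{eq:decay}
U_N\le-g+o(1)\qquad\text{locally uniformly in }\CC\setminus\RR.
\end{equation}
Put $\Psi_N(y)=d^{-1}\sum_{|y_k|<1}\log|y-y_k|-\log|y|$. Then $\Psi_N\to\Psi$ in $L^1_{\mathrm{loc}}(\CC)$ and locally uniformly off $\RR$. Since $r_c$ has simple poles and vanishes to order $d$ at $0$, the sum $U_N+\Psi_N$ is subharmonic in $\Omega$.

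By \eqref{eq:bounds}, $U_N\le d^{-1}\log(C+C/|\Im y|)$ on bounded sets. Averaging over small discs gives $U_N+\Psi_N\le\Psi+o(1)$ locally uniformly in $\Omega\setminus\{0\}$. Thus the subharmonic function $U_N+\Psi_N-(\Psi-g)$ is at most $g+o(1)$ on the boundary of
\[
\{y:|y|<1/\epsilon,\ \operatorname{dist}(y,\partial\Omega)>\epsilon\}.
\]
On this boundary $g\to0$ uniformly as $\epsilon\to0$. The maximum principle gives \eqref{eq:decay}.

\medskip\noindent\emph{Step 3: The lower bound for $H_\infty$.}
Take for $c$ the column of $I-H$ with index $k_N+l$, where $l$ is fixed, and let $c^\infty$ be the corresponding column of $I-H_\infty$. Let $0<h'<h(y_0)$, and put $F_N(z)=r_c(\xi_N+\ii+z)$. On the upper half-disc of radius $\delta d$, with $\delta$ small and fixed, we have
\[
|F_N(z)|\le C(1+|z|),\qquad\log|F_N(z)|\le-h'\phi_0\Im z+o(d).
\]
The first bound is \eqref{eq:bounds}. For the second, use \eqref{eq:gnear} and \eqref{eq:decay} where $\Im z\ge\epsilon d$, use the first bound where $\Im z\le\epsilon d$, and let $\epsilon\to0$. Lemma~\ref{lem:two} and \eqref{eq:l2} now give
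\[
\Bigl|\sum_l\frac{c^\infty_l}{z-\lambda_l}\Bigr|\le C(1+|z|)e^{-h'\phi_0\Im z}\qquad(\Im z\ge1).
\]
The sum equals $-\ii\int_0^\infty e^{\ii\omega z}\hat c(\omega)\,d\omega$, where $\hat c(\omega)=\sum_lc_l^\infty e^{-\ii\omega\lambda_l}$. By the Paley--Wiener theorem, $\hat c=0$ almost everywhere on $[0,h'\phi_0]$. As $c^\infty$ is real, the same holds on $[-h'\phi_0,0]$. Letting $h'\to h(y_0)$, we obtain $\Pi c^\infty=0$. Hence
\begin{equation}\label{eq:lower}
\Pi H_\infty=\Pi,\qquad\text{and so}\qquad H_\infty\ge\Pi,
\end{equation}
because $H_\infty\ge0$. If $|y_0|\le1$, then $\Pi=I$ and $H_\infty=\Pi$ is proved.

Applied to all sequences of centers, \eqref{eq:lower} gives $H(k,k)\ge h(y_k)-o(1)$ uniformly for bounded $y_k$. The measure $d^{-1}\sum_kH(k,k)\delta_{y_k}$ has mass one, and each of its vague limit points dominates the probability measure $h\,dy/\pi$. Therefore
\begin{equation}\label{eq:weak}
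\frac1d\sum_kH(k,k)\,\delta_{y_k}\longrightarrow\frac{h(y)\,dy}\pi\qquad\text{weakly}.
\end{equation}

\medskip\noindent\emph{Step 4: The upper bound for $H_\infty$.}
Let $|y_0|>1$. Write the column of $H$ with index $k^*=k_N+l$ as $(\sqrt{\sigma_k}f(t_k))_k$, as in \eqref{eq:H}. By \eqref{eq:lower}, $f\not\equiv0$.

We first find the distribution of the zeros of $f$, in the manner of \cite{Sim}. The matrix $H$ is, up to signs, the Christoffel--Darboux kernel of rank $d$ of the measure $\sum\sigma_ky_k^{-2}\delta_{1/y_k}$. As a polynomial in $\zeta=1/y$, the function $(\zeta-1/y_{k^*})f/\zeta$ is therefore a real combination of the orthogonal polynomials of degrees $d$ and $d-1$. Its zeros are real, and they coincide or interlace with those of the polynomial of degree $d$ \cite[\S3.3]{Sze}. The latter zeros are the eigenvalues of the compression $S_H$ of $S=\operatorname{diag}(1/y_k)$ to $\Ran H$. Since $(I-H)SH$ has rank one, the operator $(S_H-z)^{-1}-H(S-z)^{-1}H$ on $\Ran H$ has rank at most one, and its trace is at most $2/|\Im z|$ in modulus. Combining this with \eqref{eq:weak} and returning to the variable $y$, we find that $y^df$ is a real-rooted polynomial whose zero counting measure, divided by $d$, tends weakly to $h\,dy/\pi$.

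By \eqref{eq:gprime} and integration, there are constants $\kappa_N$ such that
\[
W_N:=d^{-1}\log|f|-\kappa_N-g\longrightarrow0\qquad\text{locally uniformly off }\RR.
\]
Since $|y^df|$ increases with $|\Im y|$, we also have $W_N\le o(1)$ locally uniformly on $\CC\setminus\{0\}$. The maximum of $W_N$ on any fixed small interval around $y_0$ must then tend to zero. Otherwise the two-constants theorem, in the half-disc over that interval, would contradict the convergence at interior points.

As $g=0$ on that interval, \eqref{eq:gnear} shows that $f$ satisfies the hypotheses of Lemma~\ref{lem:sampling} with $\rho=\delta d$ and $\tau=h''\phi_0$, for any $h''\in(h(y_0),1)$ and small $\delta$. Letting $h''\to h(y_0)$, we see that every column of $H_\infty$ lies in $\Ran\Pi$. With \eqref{eq:lower}, this gives $H_\infty=\Pi H_\infty=\Pi$.

\medskip\noindent\emph{Step 5: Uniformity.}
It suffices to prove that the sum in \eqref{eq:band} tends to zero along some subsequence of any given sequence $x=\xi_N$. We may assume that $\xi_N/R\to v$ and that one of the following holds:
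\begin{enumerate}
\item[(a)] $d$ and $\xi_N$ are constant;
\item[(b)] $|\xi_N|\to\infty$ and $d=o(|\xi_N|)$;
\item[(c)] $d\to\infty$ and $\xi_N/d$ has a finite limit.
\end{enumerate}
Theorem~\ref{thm:origin}, Lemma~\ref{lem:shift} and Steps 1--4, respectively, show that $\KK^{[d]}_m$ has a local limit at $\xi_N$. This limit is a projection which depends only on $\phi(v)$ and on the sequences $d_N$, $\xi_N$.

The kernels $\BB^{(d)}_{\phi_N}$, where $\phi_N=\phi(\xi_N/R)$, have the same local limit. Indeed, $\Sine_{\phi_N}$ is an entrywise limit of Krawtchouk kernels, by \eqref{eq:Krsine} below with $u=0$. By Theorem~\ref{thm:origin} we can choose, for each $N$, a Krawtchouk ensemble so large that its kernel and its $d_N$-th transform are within $1/N$ of $\Sine_{\phi_N}$ and $\BB^{(d_N)}_{\phi_N}$ on $[-2R,2R]^2$. This auxiliary sequence satisfies \eqref{eq:S} with the constant function $\phi(v)$, so the preceding paragraph applies to it.

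After translation by $\xi_N$, both sequences of projections thus converge strongly to the same limit. This proves \eqref{eq:band}. The statement about $\fK^{(d)}_n$ follows from \eqref{eq:sym} with $j=d$.
\end{proof}

\subsection{Transformations of growing degree away from the origin}

To treat the edges we need a comparison that holds on any local scale. Let $w$ be even and positive on $\{-N,\dots,N\}$ and zero elsewhere. For $m=2n+d\le2N$, put
\[
\Delta_j(x)=\KK_{m+1}(x,x)-\KK_{m-j}(x,x),
\]
where kernels of nonpositive rank are zero. Part (1) below combines the classical use of polynomial multipliers for Christoffel functions \cite{Nev} with the passage from diagonal to off-diagonal estimates familiar from \cite{Lub}.

\begin{thm}\label{thm:far}
Fix $\epsilon\in(0,1]$ and an odd integer $\ell\ge1$ with $\sin(\pi/2\ell)\le\epsilon$. Let $\epsilon N\le x,y\le N$.
\begin{enumerate}
\item For all $n,d,N$ as above, and $j=\ell d+1$,
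\begin{equation}\label{eq:far}
\bigl|\fK^{(d)}_n(x,y)-\KK_{2n+d}(x,y)\bigr|\le\frac3\epsilon\sqrt{\Delta_j(x)\Delta_j(y)}.
\end{equation}
\item Suppose that $\KK_{2n}$ satisfies \eqref{eq:S} with $R\le N$, and that $d=o(R)$. Then, for a suitable constant $C$, \eqref{eq:far} holds with $j=\lceil C(d^2/R+\log N)\rceil$ up to an additive error $O(1/N)$.
\end{enumerate}
In particular, if $\xi_N/N\to v>0$ and $\KK_{2n+j_N}$ has the same local limit at $\xi_N$ for all sequences $j_N=O(d_N+1)$, then $\fK^{(d_N)}_n$ has this limit too.
\end{thm}

\begin{proof}
The polynomial $T(t)=\sin\bigl(\ell\arcsin(t\sin(\pi/2\ell)/x)\bigr)$ has degree $\ell$ and satisfies $T(0)=0$, $T(x)=1$ and $|T|\le1$ on $[-N,N]$. For an integer $\nu\ge0$ with $\ell\nu<m$, let $F$ be a real unit vector in $\Ran\KK_{m-\ell\nu}$ with $F(x)=\KK_{m-\ell\nu}(x,x)^{1/2}$. Then $T^\nu F\in\Ran\KK_m$ has norm at most one and takes the same value at $x$. Putting $\alpha=\|(\KK_m-\KK^{[d]}_m)T^\nu F\|$, we obtain $\KK^{[d]}_m(x,x)^{1/2}\ge F(x)-\alpha$, and so
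\begin{equation}\label{eq:sandwich}
\KK_{m-\ell\nu}(x,x)-2\alpha\le\KK^{[d]}_m(x,x)\le\KK_m(x,x).
\end{equation}
If $\ell\nu\ge m$, this is trivially true with $\alpha=0$.

For (1), take $\nu=d$, so that $\alpha=0$. The kernel $\KK_m-\KK_m^{[d]}$ is positive semidefinite and has an even diagonal. Its entries at $(\pm x,y)$ are therefore at most $\sqrt{\Delta_j(x)\Delta_j(y)}$ in modulus. As in \cite{NNS}, \eqref{eq:CD} and $|\langle Xp_{m-1},p_m\rangle|\le N$ give
\[
|\KK_m(-x,y)|\le\frac1{2\epsilon}\sqrt{\Delta_1(x)\Delta_1(y)}.
\]
Now \eqref{eq:sym} gives \eqref{eq:far}, and the last assertion of the theorem follows at once.

For (2), the same argument shows that it suffices to obtain $\alpha\le N^{-2}$ with $\nu=O(d^2/R+\log N)$. We may assume that $d\ge1$. By Lemma~\ref{lem:shift}, $\KK_m$ satisfies \eqref{eq:S} after halving $R$. We use its nodes, normalized at the center $0$.

Choose $\delta=\delta(\ell)\le\frac14$ so that $|T(z)|\le\frac12$ for $|z|\le2\delta N$. The gaps in \eqref{eq:temper} exceed $1$, so there is $\rho\in[\delta R,2\delta R]$ such that the circle $|z|=\rho$ stays at distance at least $\frac1{10}$ from the nodes. Write $F=ur_c$. A real unit vector of $\Ran(\KK_m-\KK^{[d]}_m)$ has the form $\sum_k\sqrt{\sigma_k}f(t_k)e_k$, with $f$ as in \eqref{eq:H}. Its scalar product with $T^\nu F$ is
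\[
\sum_kT(t_k)^\nu c_k\sqrt{\sigma_k}f(t_k)=\sum_{|t_k|<\rho}T(t_k)^\nu c_k\sqrt{\sigma_k}f(t_k)-\frac1{2\pi\ii}\oint_{|z|=\rho}T^\nu r_cf\,dz,
\]
because $T^\nu r_cf=O(z^{-2})$ at infinity. The sum on the right is at most $2^{-\nu}$ in modulus. On the circle, $|r_c|\le CR$ by \eqref{eq:bounds}, and $|f|\le R^Ce^{Cd^2/R}$ by Lemma~\ref{lem:interp}. Thus $\alpha\le2^{-\nu}R^{C}e^{Cd^2/R}$, as required.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Krawtchouk polynomials}

Let $w(x)=4^{-N}\binom{2N}{N+x}$, so that $d=1$ gives the symplectic skew Howe measure. We obtain the input for our theorems from the spectral method of Borodin and Olshanski \cite{BO07,BO17}. Let $J$ be the symmetric tridiagonal matrix on $\{-N,\dots,N\}$ with zero diagonal and $J(x,x+1)=\frac12\sqrt{(N-x)(N+x+1)}$. The Krawtchouk difference equation is $Jp_k=(N-k)p_k$. Hence
\begin{equation}\label{eq:spectral}
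\KK_m=\mathbf 1_{(N-m,\infty)}(J).
\end{equation}

For $\gamma\in(0,1)$ put $u_*=2\sqrt{\gamma(1-\gamma)}$. Suppose that $m/2N\to\gamma$ and $\xi_N/N\to u\in(-u_*,u_*)$. The translates of $J/N$ converge strongly to the Fourier multiplier $\sqrt{1-u^2}\cos\omega$. This operator has no eigenvalues, so the spectral projections converge as well:
\begin{equation}\label{eq:Krsine}
\KK_m(\xi_N+A,\xi_N+B)\longrightarrow\Sine_{\phi_\gamma(u)}(A,B),\qquad\phi_\gamma(u)=\arccos\frac{1-2\gamma}{\sqrt{1-u^2}}.
\end{equation}
Since the centers are arbitrary, \eqref{eq:S} holds with $R=u_1N$ for every $u_1\in(0,u_*)$.

\begin{prop}[Hard-wall and bulk regimes]\label{prop:bulk}
Let $n=\lfloor\gamma N\rfloor$ and $0<u_0<u_*$. If $d=o(N)$, then uniformly in $1\le x\le u_0N$ and $y\ge1$,
\begin{equation}\label{eq:Krband}
\fK^{(d)}_n(x,y)=\sqrt{xy}\int_0^{\phi_\gamma(x/N)}J_{d-1/2}(tx)J_{d-1/2}(ty)\,t\,dt+o(1).
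\end{equation}
Moreover, $\fK^{(d)}_n$ has the local limit $\Sine_{\phi_\gamma(u)}$ at $\lfloor uN\rfloor$ for all $u\in(0,u_*)$ if and only if $d=o(N)$.
\end{prop}

\begin{proof}
Formula \eqref{eq:Krband} is Theorem~\ref{thm:band}. The sine limit for $d=o(N)$ follows from Theorem~\ref{thm:far} and \eqref{eq:Krsine}.

Conversely, let $d\ge sN$ along a subsequence, with $s>0$. Let $\sqrt w\,x^dQ$ be a unit vector, where $Q\in\cP_{2n}$. At the $2n$ sites $N-n<|t|\le N$ we have $|Q(t)|\le2^N((1-\gamma)N)^{-d}$. The Lagrange basis polynomials of these sites are bounded on $[-N,N]$ by $(4N)^{2n-1}/(2n-1)!\le e^{4N}$. Hence
\[
|x^dQ(x)|\le2n\,2^Ne^{4N}\Bigl(\frac u{1-\gamma}\Bigr)^d\qquad(|x|\le uN).
\]
For small $u>0$ the right-hand side tends to zero, and so does the density at $\lfloor uN\rfloor$.
\end{proof}

Write $\KK_{\Ai}(A,B)=\int_0^\infty\Ai(A+s)\Ai(B+s)\,ds$ and $\widehat K(x,y)=(-1)^{x-y}(\delta_{xy}-K(x,y))$.

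\begin{prop}[Soft-edge regime]\label{prop:edge}
Let $n=\lfloor\gamma N\rfloor$ with $\gamma\ne\frac12$, and let $d=o(N^{2/3})$. Put
\[
\xi_N=u_*N+\frac{1-2\gamma}{u_*}\,d,\qquad D_N=\Bigl(\frac{(1-2\gamma)^2N}{2u_*}\Bigr)^{1/3}.
\]
Let $x,y$ be integers with $(x-\xi_N)/D_N\to A$ and $(y-\xi_N)/D_N\to B$. If $\gamma<\frac12$, then
\[
D_N\,\fK^{(d)}_n(x,y)\longrightarrow\KK_{\Ai}(A,B).
\]
If $\gamma>\frac12$, the same holds for $\widehat\fK^{(d)}_n$.
\end{prop}

\begin{proof}
Theorem~\ref{thm:far}(2) applies with $j=o(N^{1/3})$. For $m'=2n+d+o(N^{1/3})$ we have $\sqrt{m'(2N-m')}=\xi_N+o(N^{1/3})$. So, for $\gamma<\frac12$, Lemma~\ref{lem:Airy} gives the same Airy limit for all these ranks. Hence $D_N\Delta_j\to0$ at $x$ and $y$, and the assertion follows. For $\gamma>\frac12$, argue in the same way with $\widehat\KK_{m'}=\KK_{2N+1-m'}$. This identity holds because conjugation by $(-1)^x$ takes $J$ to $-J$.
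\end{proof}

\begin{prop}[Discrete Hermite regime]\label{prop:corner}
Let $d=o(N^{3/4})$ and $(N-2n-d)/\sqrt N\to r\in\RR$. Let $\varphi_x$ be the orthonormal Hermite functions of the weight $e^{-t^2}$. Then
\[
\fK^{(d)}_n(N-x,N-y)\longrightarrow\int_r^\infty\varphi_x(t)\varphi_y(t)\,dt\qquad(x,y\in\ZZ_{\ge0}).
\]
\end{prop}

\begin{proof}
The entry of $J/\sqrt N$ between $N-x$ and $N-x-1$ tends to $\sqrt{(x+1)/2}$. The limit is the Hermite Jacobi matrix, which is essentially self-adjoint and has no eigenvalues. By strong resolvent convergence and \eqref{eq:spectral}, $\KK_{m'}$ has the stated limit whenever $(N-m')/\sqrt N\to r$. Now apply Theorem~\ref{thm:far}(2), in which $j=o(\sqrt N)$.
\end{proof}

\begin{remark}
With the centering of \cite[Propositions~4.2 and~4.3]{NNS}, which does not depend on $d$, the edge limits therefore persist for $d=o(N^{1/3})$ and $d=o(N^{1/2})$. If $d\sim sN^{1/3}$ with $s>0$, the Airy kernel is translated by a nonzero amount. If $d\sim s\sqrt N$, the discrete Hermite parameter changes from $r$ to $r-s$. Both ranges are thus sharp.
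\end{remark}

\subsection{Hahn polynomials}

Let $w(x)=\binom{\zeta+N+x}{N+x}\binom{\zeta+N-x}{N-x}$ with $\zeta/N\to\kappa>0$. For $\gamma\in(0,1)$ and $|u|<1$ put
\[
c(u)=\frac{1-u^2+\kappa-2\gamma(\gamma+\kappa)}{\sqrt{(1-u^2)((1+\kappa)^2-u^2)}},
\]
and note that $|c(0)|<1$.

\begin{prop}[Hard-wall and bulk regimes]
Let $n=\lfloor\gamma N\rfloor$ and $d=o(N)$. Suppose that $0<u_0<1$ and $|c|<1$ on $[0,u_0]$. Then \eqref{eq:Krband} holds, with the same uniformity, with $\arccos c$ in place of $\phi_\gamma$.
\end{prop}

\begin{proof}
The function $p_k$ is an eigenvector of the symmetrized Hahn difference operator with eigenvalue $k(k+2\zeta+1)$. Divide this operator by $N^2$ and translate by $\xi_N$, where $\xi_N/N\to u$. It converges strongly to the multiplier
\[
2(1-u^2+\kappa)-2\sqrt{(1-u^2)((1+\kappa)^2-u^2)}\cos\omega .
\]
The spectral cutoff defining $\KK_{2n}$ tends to $4\gamma(\gamma+\kappa)$. So \eqref{eq:S} holds on a window slightly larger than $[-u_0N,u_0N]$, and Theorem~\ref{thm:band} applies.
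\end{proof}

\section*{Conclusion and future work}

For transformations of bounded degree, the stability of a non-diagonal lattice limit is a property of the limit alone. In a band, the local sine asymptotics of one kernel determine those of all its Christoffel transforms of order small compared with the band. The following questions are not settled here.
\begin{itemize}
\item We treat only integer $d$. For other exponents the transformed space is not defined by vanishing at the origin, and the limit there remains to be identified.
\item The thresholds $N$, $N^{1/3}$ and $N^{1/2}$ are sharp, but we have not shown that the exponents $2/3$ and $3/4$ in the recentered statements are.
\item The converse in Theorem~\ref{thm:fixed} is proved only for $\mathbb X=\ZZ$.
\end{itemize}

\appendix

\section{An interpolation estimate}

\begin{lemma}\label{lem:interp}
Assume \eqref{eq:S}, and normalize the $\sigma_k$ at the center $0$. Let $1\le d=o(R)$ and $\delta R\le\rho\le R/2$, with $\delta>0$ fixed. If $f\in\Span(t^{-1},\dots,t^{-d})$ and $\sum_k\sigma_k|f(t_k)|^2\le1$, then $|f(z)|\le R^Ce^{Cd^2/R}$ for $|z|\ge\rho$ and large $N$.
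\end{lemma}

\begin{proof}
Let $c>0$ be a small constant. In the variable $s=d^2/(ct)$, the function $f$ is a polynomial $q$ of degree at most $d$. Put $L=\lceil2d^2/(c\rho)\rceil$ and $K=12d$. For large $N$ we have $L\le d$. We must estimate $q$ on the disc $|s|\le L/2$.

An interval of length $\frac14$ in $L\le|s|\le K+1$ corresponds to an interval of length at least $1/(676c)$ in $|t|\le\rho/2$. For small $c$ it contains a node, and there $|q|\le CR$ by \eqref{eq:bounds}. Choose such points
\[
s_\mu\in[\mu,\mu+\tfrac14]\quad(L<|\mu|\le K),\qquad s_\mu\in[2L+\mu+\tfrac12,\,2L+\mu+\tfrac34]\quad(|\mu|\le L).
\]
They are $\frac14$-separated and satisfy $|s_\mu|\ge L$. Let $\omega(s)=\prod_{|\mu|\le K}(s-s_\mu)$. By Lagrange interpolation it suffices to prove, with $E=K^Ce^{CL}$, that
\begin{equation}\label{eq:omega}
|\omega(s)|\le E\,K!^2\quad(|s|\le L/2),\qquad|\omega'(s_\nu)|\ge E^{-1}K!^2\quad(|\nu|\le K).
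\end{equation}

Let $|s|\le6L$. For $\mu>12L$ we have $|(s-s_\mu)(s-s_{-\mu})|=\mu^2\exp O(1/\mu+L^2/\mu^2)$. The product of these pairs is $(K!/(12L)!)^2K^{O(1)}e^{O(L)}$. Each of the remaining $24L+1$ factors is $O(L)$, which gives the first bound. If $s=s_\nu$, the product of the $24L$ nonzero remaining factors is at least $4^{-24L}(12L)!^2$ in modulus, by separation. This gives the second bound when $|s_\nu|\le6L$.

If $|s_\nu|>6L$, then $|\nu|\ge6L$. In this case $|s_\nu-s_\mu|\ge|\nu-\mu|/4$ for $|\mu|\le L$, and $|s_\nu-s_\mu|\ge|\nu-\mu|-\frac14$ for the other $\mu\ne\nu$. Hence $|\omega'(s_\nu)|\ge E^{-1}(K-\nu)!\,(K+\nu)!\ge E^{-1}K!^2$. This proves \eqref{eq:omega}.
\end{proof}

\section{The Krawtchouk soft edge along arbitrary sequences}

The Airy limit of the Krawtchouk kernel is well known \cite{Joh,BKMM}. We need it for arbitrary sequences of ranks, so we include a short derivation.

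\begin{lemma}\label{lem:Airy}
Let $m/2N\to\gamma\in(0,\frac12)$, and put $E=N-m$, $\xi=\sqrt{N^2-E^2}$ and $D=(E^2/2\xi)^{1/3}$. If $(x-\xi)/D\to A$ and $(y-\xi)/D\to B$, then $D\,\KK_m(x,y)\to\KK_{\Ai}(A,B)$.
\end{lemma}

\begin{proof}
Identify $\delta_y$ with $\binom{2N}{N+y}^{1/2}z_1^{N+y}z_2^{N-y}$. Then $J=\frac12(z_1\partial_2+z_2\partial_1)$. With $T=\tanh(t/2)$ and $b=\sqrt{(N+y)/(N-y)}$, this gives
\[
e^{tJ}(x,y)=b^{y-x}\sqrt{\frac{w(y)}{w(x)}}\cdot\frac{(1+T/b)^{N+y}(1+Tb)^{N-y}}{(1-T^2)^N}\cdot\mathbb P(S_1-S_2=x-y).
\]
Here $S_1$ and $S_2$ are independent binomial variables with parameters $(N-y,\,Tb/(1+Tb))$ and $(N+y,\,T/(b+T))$.

Fix $\tau>0$ and take $t=2D^2\tau/E\asymp N^{-1/3}$. The first factor is $1+O(D^2/N)$. With $E_y=\sqrt{N^2-y^2}$, the logarithm of the second is
\[
E_yt+\frac{y^2t^3}{6E_y}+O(Nt^4)=Et-B\tau+\frac{\tau^3}3+o(1).
\]
The variable $S_1-S_2$ has mean $-D\tau^2(1+o(1))$ and variance $2D^2\tau(1+o(1))$. The local limit theorem for sums of independent Bernoulli variables now gives
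\[
D\,e^{t(J-E)}(x,y)\to\frac1{\sqrt{4\pi\tau}}\exp\Bigl(\frac{\tau^3}{12}-\frac{(A+B)\tau}2-\frac{(A-B)^2}{4\tau}\Bigr)=\int_\RR e^{\tau s}\Ai(A+s)\Ai(B+s)\,ds,
\]
where the last equality is \cite[Lemma~2.6]{Oko}.

Consider the positive measures $D\sum_k(p_k(x)\pm p_k(y))^2\delta_{2D^2(m-k)/E}$. For every $\tau>0$, their Laplace transforms converge to those of $(\Ai(A+s)\pm\Ai(B+s))^2ds$. By the continuity theorem, the measures converge weakly after multiplication by $e^s$. Hence their masses on $(0,\infty)$ converge, and polarization completes the proof.
\end{proof}

\end{document}
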